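# Split nodes, forced gluings, and triangulated manifolds with no linear embedding in $\mathbb R^{2d}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every $d$-dimensional simplicial complex embeds linearly in $\mathbb R^{2d+1}$. We show that this dimension cannot be lowered for manifolds, for any $d\ge2$. This disproves the manifold case of a conjecture of Grünbaum. For $d\ge3$ we construct shellable $d$-spheres with no linear embedding in $\mathbb R^{2d}$. For $d=2$, all but finitely many closed surfaces have a triangulation with no linear embedding in $\mathbb R^4$. Under a mild bound on the degrees, almost all triangulated orientable surfaces have this property. Two steps in the proofs parallel the splitting and regluing of triangulations used by Collet, Eckmann and Younan.

**Contents.** 1. Introduction. 2. Definitions and quoted results. 3. Some geometrical considerations: Crossing simplices. 4. Part I: Completing a linear family to a manifold. 5. Part II: Bounding the number of embeddable surfaces.

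## 1 Introduction

The subject of this paper is the dimension one needs in order to realize a triangulated manifold with flat simplices and without self-intersections. For a complex of dimension $d$, any generic placement of the nodes in $\mathbb R^{2d+1}$ works. Grünbaum [Gr69, Gr70] conjectured that a $d$-complex which embeds topologically in $\mathbb R^{2d}$ also embeds there linearly. Brehm and Sarkaria [BS92] found counterexamples, but these are not manifolds.

Every closed PL $d$-manifold embeds piecewise linearly in $\mathbb R^{2d}$, so for manifolds the conjecture reads: *every triangulation of such a manifold embeds linearly in $\mathbb R^{2d}$.* As far as we know, this has remained open in each dimension $d\ge2$. Its first case asks whether every triangulated surface embeds in $\mathbb R^4$.

We recall the earlier work. Triangulations of the 2-sphere embed in $\mathbb R^3$ by Steinitz's theorem, and so do those of the torus [ABE07]. Those of the projective plane embed in $\mathbb R^4$ [BSc95]. Bokowski and Guedes de Oliveira [BG00] found an orientable surface which does not embed in $\mathbb R^3$, and Schewe [Sc10] found one in every genus $g\ge5$. Ziegler [Zi08] surveys the realization problem in $\mathbb R^3$. For $d$-spheres one may even ask for an embedding in $\mathbb R^{d+1}$. Mihalisin and Williams [MW02] constructed such embeddings for the two non-polytopal 3-spheres with 8 nodes.

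Our first main result is Theorem 4.5. It states that *for each $d\ge3$ there is a shellable $d$-sphere with no linear embedding in $\mathbb R^{2d}$, and that all but finitely many closed surfaces have a triangulation with no linear embedding in $\mathbb R^4$.* In particular, there are 3-spheres which need $\mathbb R^7$.

The second is Theorem 5.4. It states that *among the orientable surfaces with $N$ triangles and degrees at most $\Delta$, only a fraction $N^{-cN}$ embeds in $\mathbb R^4$*, for any $\Delta$ between a large constant and $\sqrt N$.

The proofs go through counting, and the constants are enormous. We do not obtain a small explicit example.

### 1.1 The method

Collet, Eckmann and Younan [CEY14] study the number of triangulated 3-balls by means of two devices. The first resembles a construction of ours, and we use a simple form of the second.

The first device is to split a node along a path in its link, again and again, while making sure that no edge serves in two paths. The construction of Sect. 4 can be viewed as splitting one node of a sphere many times along the same equator. Consecutive copies of the node are separated by walls, and no face off the equator serves in two walls. Each wall can then carry one simplex of our choice. Thus *any* family of $d$-simplices which pairwise share at most one node occurs among the facets of a shellable sphere.

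The second device, which goes back to Durhuus and Jónsson [DJ95] and Benedetti and Ziegler [BZ11], is to rebuild a triangulation by gluings that are dictated by earlier ones. In Sect. 5 it shows that a surface is determined by about one third of its edges. A linear embedding in $\mathbb R^4$ restricts the choice of these edges.

The geometric input is prepared in Sect. 3: a random sparse family of $d$-simplices has no linear embedding in $\mathbb R^{2d}$. This phenomenon, and its proof by a union bound over order types, are due to Newman and Pavelka [NP]. We prove it anew because Sect. 5 needs a quantitative form. A similar comparison of counts was made for graphs in [BMW06].

The closest work to Sect. 4 is that of Lee and Nevo [LN]. They embed such families piecewise linearly in $\mathbb R^d$ and extend them to triangulated manifolds using [AP]. Combining this with [NP] would give another proof of Theorem 4.5(b), although we have not seen this recorded. It gives neither shellability nor the results on surfaces. Filling the space between walls by cones is also the method of [NSW16].

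### 1.2 Comparison with 2d

The equator used in Sect. 4 is the boundary of a $(d-1)$-polytope with many nodes, which exists only for $d\ge3$. By Steinitz's theorem there is no substitute for it in the 2-sphere. For surfaces we therefore let the genus grow. In return, surfaces can be counted accurately, which is why only this case has a statement about almost all triangulations.

## 2 Definitions and quoted results

### 2.1 Complexes and embeddings

All complexes are finite and simplicial, and their vertices are called *nodes*. In a pure complex, the maximal faces are *facets* and the faces of codimension one are *ridges*. We use the same symbol for a simplex and for the complex of its faces. The cone over $D$ with tip $w$ is $w*D$.

A *shelling* is an order of the facets in which each facet, except the first, meets the union of its predecessors in a non-empty union of its ridges.

A *linear embedding* is an injective map to $\mathbb R^k$ which is affine on each simplex. It sends faces without common nodes to disjoint sets. By compactness, this property persists under small displacements of the nodes. It is the only property we use, so we may always assume that the nodes are in general position.

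**Definition 2.1.** A *linear family* of dimension $d$ is a family of $(d+1)$-element sets, any two of which share at most one element. We identify it with the complex it generates.

### 2.2 Results from the literature

**(Q1)** (van Kampen, Flores; see [Ma03, Ch. 5].) Let $y_{i,a}\in\mathbb R^{2d}$ for $1\le i\le d+1$ and $a\in\{1,2,3\}$. Then there are $\omega,\omega'\in\{1,2,3\}^{d+1}$, different in every coordinate, such that the convex hulls of $\{y_{i,\omega_i}\}_i$ and $\{y_{i,\omega'_i}\}_i$ meet.

**(Q2)** [GP86, Al86] The *order type* of labeled points in general position in $\mathbb R^{2d}$ is the list of orientations of all $(2d+1)$-tuples. There is a constant $C=C(d)\ge1$ such that $v\ge2$ points have at most $v^{Cv}$ order types.

**(Q3)** [Zi95, Ch. 8], [DRS10] A regular triangulation of a convex polytope is shellable. A stellar subdivision of a regular triangulation is regular.

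**(Q4)** [DK74] A shellable complex in which each ridge lies in at most two facets is a PL ball or a PL sphere. It is a sphere if each ridge lies in exactly two facets.

**(Q5)** [KW91] A connected simple graph with $N$ vertices, all of degree at least 3, has a spanning tree with at least $N/4+2$ leaves.

**(Q6)** [Ri74] For $v\equiv7\pmod{12}$, some closed orientable surface has a triangulation whose graph is complete on $v$ nodes.

**(Q7)** [MP02] The fundamental group of the closed orientable surface of genus $g\ge2$ has $(2+o(1))\,M\,(M!)^{2g-2}$ subgroups of index $M$.

## 3 Some geometrical considerations: Crossing simplices

No manifolds appear in this section. Fix $d\ge2$ and set
$$r=d+1,\qquad \gamma=\frac1{8\cdot3^{r}} .$$
Let $\Omega$ be a set of $n$ elements, and let $p:\Omega\to\mathbb R^{2d}$ be a map under which no point has more than $\sqrt n$ preimages. Throughout, $n$ is large in terms of $d$.

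**Definition 3.1.** Two tuples $x,y\in\Omega^r$ *cross* if the $2r$ points $p(x_i),p(y_j)$ are distinct, and the convex hulls of $\{p(x_i)\}_i$ and $\{p(y_j)\}_j$ meet.

Suppose that the set $p(\Omega)$ is in general position. Then $x$ and $y$ cross exactly when they form the Radon partition of their $2d+2$ points. Hence the order type of $p(\Omega)$ decides which tuples cross.

Put
$$q=n^{-2\gamma},\qquad \eta=\frac{n^{-1/4}}{2\cdot9^{r}} .$$

**Lemma 3.2.** *If $A\subset\Omega^r$ and $|A|\ge qn^r$, then some element of $A$ crosses at least $\eta n^r$ elements of $A$.*

We first draw the consequence we need. The argument is of the type introduced by Kleitman and Winston [KWi82].

**Proposition 3.3.** *For $m\ge\sqrt n$, at most $n^{(r-\gamma)m}$ sequences $x^1,\dots,x^m\in\Omega^r$ contain no crossing pair.*

*Proof.* Let $A_j$ be the set of tuples which cross none of $x^1,\dots,x^j$, with $A_0=\Omega^r$. In a sequence without crossing pair, $x^{j}\in A_{j-1}$ for all $j$.

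Call an element of $A_{j-1}$ *heavy* if it crosses at least $\eta n^r$ elements of $A_{j-1}$, and *light* otherwise. Lemma 3.2, applied to the set of light elements, shows that there are fewer than $qn^r$ of them. If $x^j$ is heavy, then $|A_j|\le|A_{j-1}|-\eta n^r$. So this happens for at most $1/\eta$ indices $j$.

We choose these indices first, and then the entries one after the other. The number of sequences is therefore at most
$$2^m\,q^{\,m-1/\eta}\,n^{rm}.$$
For large $n$ we have $1/\eta\le m/4$ and $2\le n^{\gamma/2}$, and the claim follows. ∎

*Proof of Lemma 3.2.* Choose $3r$ independent uniform elements $x_{i,a}\in\Omega$. For $\omega\in\{1,2,3\}^r$ let $x_\omega=(x_{1,\omega_1},\dots,x_{r,\omega_r})$.

If $f\ge0$, and $y_1,y_2,y_3$ are independent copies of $y$, all independent of $z$, then Jensen's inequality gives
$$\mathbb E\big[f(y_1,z)f(y_2,z)f(y_3,z)\big]\ge\big(\mathbb Ef(y,z)\big)^3 .$$
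We apply this once in each coordinate, as in [Er64]. It follows that all $3^r$ tuples $x_\omega$ lie in $A$ with probability at least $q^{3^r}=n^{-1/4}$.

The probability that two of the $x_{i,a}$ have the same image under $p$ is at most $\binom{3r}2n^{-1/2}\le\frac12n^{-1/4}$. So, by (Q1), with probability at least $\frac12n^{-1/4}$ there are $\omega,\omega'$, different in every coordinate, such that $x_\omega$ and $x_{\omega'}$ lie in $A$ and cross.

There are at most $9^r$ such pairs $(\omega,\omega')$. For each of them, $x_\omega$ and $x_{\omega'}$ are independent and uniform in $\Omega^r$. Hence $A$ contains at least $\eta n^{2r}$ ordered crossing pairs. Since $|A|\le n^r$, the lemma follows. ∎

**Corollary 3.4.** *For each $d\ge2$, some linear family of dimension $d$ has no linear embedding in $\mathbb R^{2d}$.*

*Proof.* Take $\Omega=\{1,\dots,n\}$ and $m=Kn$, where $K=\lceil2C/\gamma\rceil$. We choose $m$ tuples in turn, so that each has distinct entries and shares at most one entry with each earlier tuple. At every step, the fraction of excluded tuples is at most
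$$\frac{r^2}{n}+\frac{mr^4}{n^2}\le\frac12 .$$
So at least $(n^r/2)^m$ sequences define a linear family.

If such a family embeds, then its sequence has no crossing pair for some order type of $n$ points. By (Q2) and Proposition 3.3, the number of these sequences is at most
$$n^{Cn}\,n^{(r-\gamma)m}\le n^{(r-\gamma/2)m}.$$
For large $n$ this is smaller than $(n^r/2)^m$. ∎

## 4 Part I: Completing a linear family to a manifold

Let $\mathcal F=\{\sigma_1,\dots,\sigma_m\}$ be a linear family of dimension $d$ on a set $V$, with $m\ge2$. In Sects. 4.1 and 4.2 we assume $d\ge3$.

### 4.1 The walls

Place $V$ on the moment curve in $\mathbb R^{d-1}$. As $d-1\ge2$, these points are the vertices of a simplicial polytope $P$, and they are in general position. The boundary complex $Q=\partial P$ is our *equator*.

Any $d+1$ of the points have a unique Radon partition $\sigma=Z^-\cup Z^+$. Their convex hull has two triangulations. One consists of the subsets of $\sigma$ not containing $Z^+$, and the other of the subsets not containing $Z^-$.

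**Lemma 4.1.** *For each $\sigma\in\mathcal F$ there are shellable triangulations $D^-$ and $D^+$ of $P$, both with boundary $Q$, with the following properties.*

1. *A subset of $\sigma$ is a face of $D^-$ if and only if it does not contain $Z^+$. It is a face of $D^+$ if and only if it does not contain $Z^-$.*
2. *Apart from subsets of $\sigma$, the complexes $D^-$ and $D^+$ have the same faces.*
3. *A face of $D^\pm$ which is not in $Q$ is a subset of $\sigma$ or contains a node outside $V$.*

*Proof.* Give height 0 to the points of $\sigma$ and generic positive heights to the other points of $V$. In the resulting regular subdivision of $P$, one cell is $\operatorname{conv}\sigma$ and all other cells are simplices. Raising or lowering one point of $\sigma$ slightly triangulates this cell in its two ways and changes no other cell. We obtain regular triangulations $D_0^\pm$ with properties 1 and 2.

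Now list the faces $\kappa$ of $D_0^\pm$ with $\kappa\notin Q$ and $\kappa\not\subset\sigma$. This list, and the star of each face on it, are the same for both signs. Subdivide the listed faces stellarly, in order of decreasing dimension, with the same new nodes for both signs.

The subdivision of $\kappa$ destroys only faces containing $\kappa$. So each listed face is still present when its turn comes, and neither $Q$ nor the faces within $\sigma$ are affected. In the end, every face with all its nodes in $V$ lies in $Q$ or in $\sigma$. Both triangulations are shellable by (Q3). ∎

We apply the lemma to each $\sigma_j$, with disjoint sets of new nodes. The *wall* of $\sigma_j$ is
$$W_j=D_j^-\cup\sigma_j=D_j^+\cup\sigma_j .$$
The essential point is that
$$W_i\cap W_j=Q\qquad\text{for }i\ne j. \tag{4.1}$$
Indeed, a common face contains no new node. If it is not in $Q$, then by property 3 it is a subset of $\sigma_i\cap\sigma_j$. It then has at most one node, and so it lies in $Q$ after all.

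### 4.2 Splitting a node along the equator

Start from the suspension of $Q$, and think of one pole as being split repeatedly along $Q$, with a wall inserted at each split. The outcome is easiest to define directly. Take new nodes $w_1,\dots,w_m$, read indices modulo $m$, and set
$$\Sigma=\bigcup_{j=1}^m\Big(\sigma_j\ \cup\ w_j*\big(D_j^+\cup D_{j+1}^-\big)\Big).$$

**Proposition 4.2.** *$\Sigma$ is a shellable PL $d$-sphere which has $\sigma_1,\dots,\sigma_m$ among its facets. It has a shelling whose last facet is not in $\mathcal F$.*

The proof uses the standard fact that shellings can be reversed, in the following form.

**Lemma 4.3.** *Let $\tau_1,\dots,\tau_k$ be a shelling of a PL ball $D$ with boundary $Q$. Then each $\tau_i$ meets $Q\cup\tau_{i+1}\cup\dots\cup\tau_k$ in a non-empty union of its ridges.*

*Proof of Proposition 4.2.* We first check that each ridge lies in exactly two facets.

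By (4.1), $D_j^+\cup D_{j+1}^-$ consists of two balls which meet precisely in their common boundary. It is thus a sphere, and this settles the ridges containing $w_j$.

Any other ridge is a facet of $D_j^-$ or of $D_j^+$, for a unique $j$. If it is not a subset of $\sigma_j$, then it belongs to both, and it lies in the two cones with tips $w_{j-1}$ and $w_j$. If it is a subset of $\sigma_j$, then it belongs to exactly one of them, and it lies in one cone and in $\sigma_j$.

Next we order the facets in blocks:
$$w_m*D_1^-,\ \ \sigma_1,\ \ w_1*D_1^+,\ \ w_1*D_2^-,\ \ \sigma_2,\ \ \dots,\ \ w_{m-1}*D_m^-,\ \ \sigma_m,\ \ w_m*D_m^+ .$$
For a facet $w*\tau$ of a block, let $E_\tau$ be the union of those facets of the base which precede $\tau$. We determine how each facet meets its predecessors, using (4.1) throughout.

- The first block follows a shelling of $D_1^-$. A cone over a shelling is a shelling.
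- The facet $\sigma_j$ meets its predecessors in $\sigma_j\cap D_j^-$. This is the union of the ridges $\sigma_j\setminus\{z\}$ with $z\in Z_j^+$.
- For $j<m$, the block $w_j*D_j^+$ follows a shelling of $D_j^+$. The base is already present and the tip is new. So $w_j*\tau$ meets its predecessors in $\tau\cup w_j*(\tau\cap E_\tau)$. For the first facet of the block the intersection is just $\tau$.
- For $j<m$, the block $w_j*D_{j+1}^-$ follows a reversed shelling of $D_{j+1}^-$. Before it starts, the part of this block already present is $w_j*Q$. So the intersection is $w_j*\big(\tau\cap(Q\cup E_\tau)\big)$.
- The last block follows a reversed shelling of $D_m^+$. Here the base and $w_m*Q$ are already present. So the intersection is $\tau\cup w_m*\big(\tau\cap(Q\cup E_\tau)\big)$.

In each case we get a non-empty union of ridges; in the last two cases this is Lemma 4.3. Thus $\Sigma$ is shellable, and it is a PL sphere by (Q4). ∎

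*Proof of Lemma 4.3.* Call a ridge of $\tau_i$ *old* if it lies in an earlier facet. The other ridges are exactly those which lie in $Q$ or in a later facet. In a shelling, a facet all of whose ridges are old creates a top-dimensional cycle. A ball has no such cycle, so some ridge of $\tau_i$ is not old.

Now let $\kappa$ be a proper non-empty face of $\tau_i$ such that all ridges of $\tau_i$ containing $\kappa$ are old. In the induced shelling of the link of $\kappa$, the facet $\tau_i\setminus\kappa$ is attached along its whole boundary. So the link already contains a top-dimensional cycle at step $i$. As the link in $D$ is a ball or a sphere, it must be a sphere, and it is complete at that step. Hence $\kappa$ lies neither in $Q$ nor in a later facet. ∎

### 4.3 The case of surfaces

**Proposition 4.4.** *Each linear family $\mathcal F$ of dimension 2 is a proper subfamily of the triangles of a closed connected orientable surface.*

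*Proof.* Orient the triangles of $\mathcal F$ arbitrarily. Every edge $e$ lies in just one of them. Attach to $e$ a second, coherently oriented triangle with a new node $u_e$.

By linearity, the link of an original node $v$ is now a disjoint union of directed paths of the form $u_e\to x\to y\to u_f$. Order these paths cyclically. Join the end of each to the start of the next by a directed path of length two, through a new node. Add the corresponding triangles at $v$.

When this has been done for all $v$, the link of every original node is a cycle, and the link of every new node is a path. We thus have an oriented simplicial surface with boundary. Cone off each boundary cycle with a further new node. If there are several components, form their connected sum along triangles outside $\mathcal F$. ∎

### 4.4 Triangulations with no embedding

**Theorem 4.5.**

(a) *For each $d\ge3$, there are a shellable $d$-sphere and a shellable $d$-ball with no linear embedding in $\mathbb R^{2d}$.*

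(b) *For each $d\ge3$, every compact triangulable $d$-manifold has a triangulation with no linear embedding in $\mathbb R^{2d}$.*

(c) *All but finitely many closed connected surfaces, orientable or not, have a triangulation with no linear embedding in $\mathbb R^4$.*

*Proof.* Let $\mathcal F$ be the family of Corollary 3.4. No complex containing $\mathcal F$ embeds linearly in $\mathbb R^{2d}$.

For (a), take the sphere $\Sigma$ of Proposition 4.2, and the ball $B$ obtained by deleting the last facet of its shelling.

For (b), take any triangulation of the manifold and replace one facet by $B$. The faces of $B$ spanned by its $d+1$ boundary nodes are exactly those of $\partial B$. So the result is a simplicial complex, and it triangulates the same manifold.

For (c), let $g_0$ be the genus of the surface of Proposition 4.4. Form connected sums with tori or projective planes, along triangles outside $\mathcal F$. This gives every orientable genus from $g_0$ on, and every non-orientable genus from $2g_0+1$ on. ∎

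## 5 Part II: Bounding the number of embeddable surfaces

From now on $d=2$, so that $r=3$ and $\gamma=1/216$. A *surface* is a triangulated closed connected orientable surface, counted up to isomorphism. Its number of triangles $N$ is even, and it has $v\le N$ nodes. With $C=C(2)$ as in (Q2), we set
$$\varepsilon=\frac{\gamma}{24C}.$$

### 5.1 Forced gluings

Orient the surface, and call its $3N$ directed edges *darts*. Let $\alpha$ reverse each dart. Let $\varphi$ send a dart to the next one in the oriented triangle which it bounds. Then $\alpha^2=\varphi^3=1$, and the cycles of $\rho=\varphi\alpha$ consist of the darts leaving one node.

A *labeling* orders the nodes and then numbers the darts $1,\dots,3N$, node by node, following the cycles of $\rho$. The labeled permutation $\rho$ is determined by the sequence of degrees. So there are at most $2^{3N}$ possibilities for it. The pair $(\rho,\alpha)$ determines the surface.

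We view $\alpha$ as a list of gluings, one for each edge. Any $k$ of these form a partial matching of the darts, for which the number of possibilities is at most
$$\binom{3N}{2k}(2k-1)!!\le2^{3N}(3N)^k. \tag{5.1}$$

The dual graph is simple, connected and cubic. Given a spanning tree of it, call an edge of the surface *free* if its dual edge is not in the tree. There are $3N/2-(N-1)=N/2+1$ free edges.

**Lemma 5.1.** *The permutation $\rho$ and the gluings of the free edges determine $\alpha$.*

*Proof.* Suppose that $\alpha(x)$ is known, and that $\alpha(y)$ is known for $y=\rho\alpha(x)$. Then $z=\rho\alpha(y)$ is the third dart of this triangle. As $\varphi(z)=x$, the gluing $\alpha(z)=\rho^{-1}(x)$ is forced.

We apply this rule for as long as possible; this requires no knowledge of the tree. To see that all edges are reached, root the tree and proceed from the leaves inward. Once the children of a non-root triangle have been treated, two of its edges are known. The rule then supplies the edge towards its parent. ∎

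### 5.2 The upper bound

**Proposition 5.2.** *At most $e^{O(N)}N^{(1/2-\varepsilon)N}$ surfaces with $N$ triangles and all degrees at most $\sqrt N$ embed linearly in $\mathbb R^4$.*

*Proof.* We distinguish two cases, according to the number of nodes.

**Many nodes: $v>\varepsilon N$.** By Lemma 5.1 and (5.1), there are at most $2^{6N}(3N)^{N/2+1}$ pairs $(\rho,\alpha)$ altogether. An oriented surface has at most $3N$ automorphisms, since they act freely on the darts. So it gives at least $v!/(3N)$ different pairs. Hence there are at most $e^{O(N)}N^{(1/2-\varepsilon)N}$ surfaces with $v>\varepsilon N$, embeddable or not.

**Few nodes: $v\le\varepsilon N$.** Fix a labeling, and an embedding with the nodes in general position. By (Q5), the dual graph has a spanning tree with at least $N/4$ leaves. Each leaf is adjacent to at most two other leaves. So we can select $m=\lceil N/12\rceil$ leaves, no two of which are adjacent. Each selected triangle has two free edges, and these $2m$ edges are distinct.

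We describe the surface by four pieces of data.

1. The permutation $\rho$. There are at most $2^{3N}$ possibilities.
2. The order type of the nodes. By (Q2), there are at most $N^{C\varepsilon N}$ possibilities.
3. The set of selected triangles, each written as a triple of darts $(x,\varphi x,\varphi^2x)$.
4. The gluings of the other $N/2+1-2m$ free edges. These are counted by (5.1).

Since $\alpha=\rho^{-1}\varphi$, items 1 and 3 give the gluings of all edges of the selected triangles. By Lemma 5.1, the data therefore determine the surface.

To count item 3, let $\Omega$ be the set of the $n=3N$ darts. Let $p$ send each dart to the position of the node which it leaves. No point has more than $\sqrt N$ preimages, and items 1 and 2 determine which triples cross. No two selected triples cross, because the surface is embedded. Each set of $m$ triples can be ordered in $m!$ ways. So Proposition 3.3 leaves at most $(3N)^{(3-\gamma)m}/m!$ possibilities.

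The product of the four bounds is at most $e^{O(N)}N^{b}$, where
$$b=C\varepsilon N+(2-\gamma)m+\frac N2-2m\le\frac N2+\frac{\gamma N}{24}-\frac{\gamma N}{12}\le\Big(\frac12-\varepsilon\Big)N .$$
This completes the second case. ∎

### 5.3 The lower bound

**Proposition 5.3.** *There is a constant $\Delta_0$ such that, for large even $N$, at least $e^{-O(N)}N^{(1/2-\varepsilon/2)N}$ surfaces have $N$ triangles and all degrees at most $\Delta_0$.*

*Proof.* By (Q6), there is a surface $S_0$ whose graph is complete on $v_0$ nodes, where $3/(v_0-1)\le\varepsilon/2$. It has $N_0=v_0(v_0-1)/3$ triangles, and its genus $g$ satisfies
$$2g-2=\frac{N_0}2-v_0\ge\Big(\frac12-\frac\varepsilon2\Big)N_0 .$$
Let $M=\lfloor N/N_0\rfloor$. A subgroup of index $M$ in $\pi_1(S_0)$ defines a connected cover of $S_0$. This cover is a surface with $MN_0$ triangles and all degrees equal to $v_0-1$.

Fix a flag of $S_0$, that is, an incident node, edge and triangle. A covering map with base point is determined by the flag chosen above this one. So each isomorphism type arises from at most $6N$ subgroups. By (Q7), for large $N$ there are at least $(M!)^{2g-2}/(6N)$ types, and this number is of the required size.

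Finally, subdivide $(N-MN_0)/2$ distinct triangles of each cover stellarly, so as to reach exactly $N$ triangles. The new nodes are the only ones of degree 3, so different types remain different. All degrees are at most $\Delta_0=2v_0$. ∎

### 5.4 Combining the bounds

**Theorem 5.4.** *There are constants $c>0$ and $\Delta_0$ with the following property. Let $N$ be even and sufficiently large, and let $\Delta_0\le\Delta\le\sqrt N$. Among the triangulated closed connected orientable surfaces with $N$ triangles and all degrees at most $\Delta$, the fraction which has a linear embedding in $\mathbb R^4$ is at most $N^{-cN}$.*

*Proof.* By Propositions 5.2 and 5.3, this fraction is at most $e^{O(N)}N^{-\varepsilon N/2}$. Take $c=\varepsilon/3$. ∎
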